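\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ee}{\mathbf e}
\newcommand{\rr}{\mathbf r}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\begin{document}
\title{Poisson and Hochschild homology of elliptic algebras\\ in arbitrary dimension: the Feigin--Odesskii case}
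\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Poisson (co)homology of every Feigin--Odesskii algebra $q_{n,k}$ is computed by a finite complex of free modules over the Casimir functions. When $\gcd(n,k+1)=1$, we express it in all degrees and weights through the Betti numbers of the open symplectic leaves of the algebras $q_{e,k}$, $e\mid n$, and we show that it agrees with the Hochschild homology of the generic elliptic algebra $Q_{n,k}$.
\end{abstract}

\section*{Introduction}
Poisson homology, due to Koszul and Brylinski \cite{bry}, is the first approximation to the Hochschild homology of a quantization. For a symplectic variety it is de Rham cohomology. For a degenerate bracket it depends on all the singularities of the symplectic foliation, and it is seldom known. The elliptic algebras of Sklyanin and of Feigin and Odesskii \cite{fo,ode} are a basic test case among quadratic brackets.

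Let us recall these algebras. Fix coprime integers $n$ and $k$ with $1\le k\le n-2$, and an elliptic curve $\cE=\CC/(\ZZ+\ZZ\tau)$. Put $\ee(z)=\exp(2\pi\sqrt{-1}\,z)$ and
$$\theta_a(z)=\sum_{\mu\in\ZZ+\frac an+\frac12}\ee\Big(\frac{n\tau\mu^2}2+n\mu z+\frac\mu2\Big),\qquad a\in\ZZ/n.$$
The algebra $Q_{n,k}(\cE,\eta)$ has generators $x_a$, $a\in\ZZ/n$, and relations
\begin{equation}\label{rel}
\sum_{r\in\ZZ/n}\frac{\theta_{j-i+(k-1)r}(0)}{\theta_{j-i-r}(-\eta)\,\theta_{kr}(\eta)}\,x_{j-r}x_{i+r}=0 .
\end{equation}
Its semiclassical limit $q_{n,k}(\cE)$ is the polynomial algebra with the bracket ($i\ne j$)
\begin{equation}\label{bra}
\{x_i,x_j\}=\Big(\frac{\theta'_{j-i}(0)}{\theta_{j-i}(0)}+\frac{\theta'_{k(j-i)}(0)}{\theta_{k(j-i)}(0)}\Big)x_ix_j+\sum_{r\ne0,\,j-i}\frac{\theta_0'(0)\,\theta_{j-i+(k-1)r}(0)}{\theta_{j-i-r}(0)\,\theta_{kr}(0)}\,x_{j-r}x_{i+r}.
\end{equation}
Throughout, $c=\gcd(n,k+1)$ and $s=n/c$.

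The Poisson and Hochschild homology were computed by Van den Bergh \cite{vdb} for $n=3$ (see also Pichereau \cite{pic}), and by Tagne Pelap \cite{tp1,tp2} for $n=4$. These computations use the fact that the bracket is Jacobian and that the Casimirs define an isolated singularity. Neither property is available for $n\ge5$. The closest result that we know in higher dimension is due to Pym and Schedler \cite{ps}. For $k=1$ and $n$ odd, they compare the Poisson cohomology of $\mathbb P^{n-1}$ with the cohomology of the open leaf, and compute it in degrees at most $2$.

The aim of this paper is to treat arbitrary $n$ and $k$. We first prove that the Poisson complex of $q_{n,k}(\cE)$ is quasi-isomorphic to a finite complex of free modules over the Casimirs, with generators of weight at most $n$. So all the Poisson (co)homology groups are finitely generated, and their ranks can be read from a general symplectic leaf (Theorem \ref{general}).

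When $c=1$, which for prime $n$ covers every $k$, we go much further. For each divisor $e$ of $n$, the bracket $q_{e,k}$ has an open symplectic leaf $U_{e,k}\subset\mathbb P^{e-1}$, the complement of a hypersurface ($U_{1,k}$ is a point). Our main result, Theorem \ref{main}, states that for every $\cE$, all $\eta$ outside a countable set, and every weight $m\ge1$,
$$\dim HH_i(Q_{n,k}(\cE,\eta))_m=\dim H_i(q_{n,k}(\cE))_m=\frac ne\big(b_{e-1-i}(U_{e,k})+b_{e-i}(U_{e,k})\big),$$
where $e=\gcd(m,n)$ and the $b_j$ are Betti numbers. These play the role of the Milnor number in \cite{pic,tp1}. We do not give a closed formula for them. For $c>1$ we determine neither the exact Poincar\'e series nor the Hochschild homology.

The proof has two steps. The first is a vanishing theorem, by which the points that correspond to unstable vector bundles on $\cE$ contribute nothing in positive weight. It is a weight argument on local cohomology, in the spirit of \cite{cnm,tel}. The second step compares the two limits $\eta\to0$ and $\eta\to1/n$. In the second limit the homology concentrates on $n/e$ linear subspaces, each carrying the bracket $q_{e,k}$. Thus the quantum algebra is needed even for the Poisson formula.

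Several ingredients are known. The link between symplectic leaves and vector bundles goes back to \cite{fo2,pol}, and its $r$-matrix form appears in \cite{hp}. The isotropy Lie algebras were determined, in another model, by Gorodetsky and Markarian \cite{gm}. The description of the Casimirs is that of Feigin and Odesskii \cite{fo,ode}. We prove these facts in the form in which we need them. We quote a theorem of Chirvasitu, Kanda and Smith \cite{cks2} and one of Dolgushev and Etingof \cite{de}.

Section 1 sets up the complexes and the $r$-matrix notation. Section 2 contains the homological tools. Poisson homology is treated in Section 3, and Hochschild homology and the Poincar\'e series in Section 4.

\section{Poisson (co)homology complex and elliptic algebras}
\subsection{The Poisson homology complex}
Let $(Y,\pi)$ be a smooth complex Poisson variety. We write $\xi_h=\pi^\sharp(dh)=\{h,\cdot\}$. The Poisson boundary operator on $\Omega^\bullet_Y$ is $\partial=\iota_\pi d-d\iota_\pi$, where $\iota_\pi(df\wedge dg)=\{f,g\}$. If $Y$ is affine, the homology is denoted by $H_\bullet(Y,\pi)$. If $Y$ is also symplectic, then $(\Omega^i_Y,\partial)$ is naturally isomorphic to $(\Omega_Y^{\dim Y-i},d)$ \cite{bry}.

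The operator $\partial$ anticommutes with $d$, and $[\partial,a]=\iota_{\xi_a}$ for a function $a$. For a $1$-form $\lambda=\sum a_jdh_j$ with $\xi=\pi^\sharp\lambda$, this gives
\begin{align}
L_\lambda&:=-\partial\circ(\lambda\wedge)-(\lambda\wedge)\circ\partial=D_\lambda-\partial\lambda,\label{hom}\\
D_\lambda&:=\sum\big(a_j\cL_{\xi_{h_j}}+dh_j\wedge\iota_{\xi_{a_j}}\big),\qquad
\cL_\xi-D_\lambda=\sum\big(da_j\wedge\iota_{\xi_{h_j}}-dh_j\wedge\iota_{\xi_{a_j}}\big).\label{dif}
\end{align}
Here $\cL$ is the Lie derivative. The derivation $D_\lambda$ acts on functions as $\xi$. On $1$-forms it is the Koszul bracket $[\lambda,\cdot]$, which satisfies $\pi^\sharp[\lambda,\beta]=[\pi^\sharp\lambda,\pi^\sharp\beta]$.

Let $x$ be a point of the scheme $Y$, not necessarily closed, with residue field $K$. The Koszul bracket makes $\fg_x=\ker\pi^\sharp\subset\Omega^1_Y\otimes K$ a Lie algebra over $K$, the \emph{isotropy Lie algebra} of $x$.

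\subsection{Unimodular quadratic structures}
Let $W$ be the span of the $x_a$. Put $V=W^*$, $\cA=\CC[V]$ and $X=\mathbb P(V)$, and let $\varepsilon$ be the Euler field. We give $x_a$ and $dx_a$ weight $1$, and a subscript $m$ denotes the part of weight $m$.

A quadratic bracket $\pi$ on $V$ induces a bracket on $X$, and $\partial$ preserves weights. The bracket is \emph{unimodular} if $\partial\,\vol=0$, where $\vol=dx_0\wedge\dots\wedge dx_{n-1}$. In that case contraction with $\vol$ identifies the Poisson cohomology and homology complexes \cite{xu}:
\begin{equation}\label{dual}
H^i(\cA,\pi)_m\simeq H_{n-i}(\cA,\pi)_{m+n}.
\end{equation}
So it is enough to study homology.

\subsection{The elliptic algebras}
The function $\theta_0$ has simple zeros on $\frac1n\ZZ+\ZZ\tau$ and no others, and
\begin{gather}\label{th}
\theta_a(z+\tfrac1n)=-\ee(\tfrac an)\theta_a(z),\qquad \theta_{-a}(-z)=-\ee(-\tfrac an)\theta_a(z),\\
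\theta_a(z+\tfrac\tau n)=\ee(-z-\tfrac{\tau+1}{2n})\theta_{a+1}(z).\nonumber
\end{gather}
Our $\theta_a$ differ from those of \cite{cks2} by a constant multiple of $\ee(nz/2)$, which does not affect (\ref{rel}). Define operators on $W$ by
$$Sx_a=\ee(\tfrac{ka}n)x_a,\qquad Tx_a=x_{a+1},\qquad \sigma x_a=\ee(\tfrac{(k+1)a}n)x_a.$$
The Heisenberg group $\Gamma=\langle S,T\rangle$ contains $\sigma$ and the scalars $\mu_n$. It acts irreducibly on $W$, and by automorphisms on $Q(\eta)=Q_{n,k}(\cE,\eta)$ and on $q_{n,k}(\cE)$.

\begin{theo}[{\cite[Theorem 1.1]{cks2}}]
If $\eta$ is not a torsion point of $\cE$, then $Q(\eta)$ has Hilbert series $(1-t)^{-n}$.
\end{theo}

Hence the span of the relations extends to a holomorphic map from $\CC$ to the Grassmannian of $\binom n2$-planes in $W\otimes W$. Multiplying (\ref{rel}) by $\theta_0(\eta)$ gives $x_ix_j-x_jx_i=\eta\{x_i,x_j\}+O(\eta^2)$, so $Q(0)=\cA$. Therefore each $Q(\eta)_m$ is a holomorphic vector bundle outside a discrete set which does not contain $0$. The expansion at $\eta=\hbar$ is a flat graded $\Gamma$-equivariant deformation $\cA_\hbar$ of $\cA$ over $\CC[[\hbar]]$, with bracket (\ref{bra}).

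The modular vector field of (\ref{bra}) is linear and $\Gamma$-invariant, so it is a multiple of $\varepsilon$. It is divergence free, so it vanishes. Thus $q_{n,k}(\cE)$ is unimodular.

By (\ref{th}), replacing $\eta$ by $\eta+\frac1n$ applies $1\otimes\sigma^{-1}$ to the space of relations. So, as in \cite{cks1},
\begin{equation}\label{twist}
Q(\eta+\tfrac1n)=Q(\eta)^\sigma,
\end{equation}
where the Zhang twist $B^\sigma$ of a graded algebra $B$ has the product $a*b=a\,\sigma^{|a|}(b)$.

\subsection{$r$-matrix notations}
Put $\phi_{a,0}=\theta_a'/\theta_a$, and $\phi_{a,b}(z)=\theta_0'(0)\theta_{a+b}(z)/\big(\theta_a(z)\theta_b(0)\big)$ for $b\ne0$. Belavin's classical $r$-matrix is
$$\rr(z)(x_i\otimes x_j)=\sum_r\phi_{j-i-r,\,kr}(z)\,x_{i+r}\otimes x_{j-r}.$$
For a traceless $\alpha\in\End W$ put $\Phi_\alpha(z)=\tr_2\big(\rr(z)(1\otimes\alpha)\big)$. For $w\in W$ and $v\in V$, we write $w\otimes v$ for the endomorphism $w'\mapsto v(w')w$.

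\begin{prop}\label{rmat}
Let $P$ be the flip of $W\otimes W$.
\begin{enumerate}
\item We have $\rr(z)=P/z+\rr_0+O(z)$, with $P\rr_0P=-\rr_0$ and $\{w,w'\}(v)=(v\otimes v)\,\rr_0(w\otimes w')$.
\item The function $\Phi_\alpha$ is traceless and has poles only on $\frac1n(\ZZ+\ZZ\tau)$. It satisfies
$$\Phi_\alpha(z+\tfrac1n)=S\Phi_\alpha(z)S^{-1},\qquad\Phi_\alpha(z+\tfrac\tau n)=T\Phi_\alpha(z)T^{-1},\qquad\Phi_\alpha(z)=\alpha/z+\rho(\alpha)+O(z),$$
where $\rho(\alpha)=\tr_2(\rr_0(1\otimes\alpha))$.
\item If $v(w')=0$, then $\{w,w'\}(v)=v\big(\rho(w'\otimes v)w\big)$.
\end{enumerate}
\end{prop}
\begin{proof}
By (\ref{th}) we have $\phi_{-a,-b}(-z)=-\phi_{a,b}(z)$ and
$$\phi_{a,b}(z+\tfrac1n)=\ee(\tfrac bn)\phi_{a,b}(z),\qquad\phi_{a,b}(z+\tfrac\tau n)=\phi_{a+1,b}(z)-2\pi\sqrt{-1}\,\delta_{b,0}.$$
Only the $\phi_{0,b}$ have a pole at $0$. The residue is $1$, and the constant term is $\theta_b'(0)/\theta_b(0)$ for $b\neq0$ and $0$ for $b=0$. This gives (1) and the equations in (2); the term $\delta_{b,0}$ disappears because $\tr\alpha=0$. Since $\rr(z)$ commutes with $\Gamma$, its partial traces are scalar, so $\Phi_\alpha$ is traceless. Assertion (3) follows from (1).
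\end{proof}

\section{Homological tools}
\subsection{Local cohomology and contracting points}
\begin{definition}
A point $x$ of a smooth Poisson variety is \emph{contracting} if there is $\lambda\in\fg_x$ such that the eigenvalues of $\ad\lambda$ are nonnegative integers, not all zero.
\end{definition}

\begin{theo}\label{loc}
Let $\pi$ be a unimodular quadratic Poisson structure on $V$. Let $N\subset X$ be a closed subset all of whose points, closed or not, are contracting, and let $\widehat N\subset V$ be the cone over $N$, including the origin. Then $R\Gamma_{\widehat N}\big(V,(\Omega^\bullet_V,\partial)\big)$ is acyclic in every weight $m>0$.
\end{theo}
\begin{proof}
The local cohomology of $\Omega^p_V$ at the origin has weights at most $p-n\le0$, so we may remove the origin. Let $\cK_\bullet$ be the weight $m$ part of the direct image of $(\Omega^\bullet_{V\setminus0},\partial)$ on $X$. Its terms are vector bundles. On the chart $w_0\ne0$, where $w_0\in W$, we have
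$$\cK_\bullet=w_0^m\big(\Omega^\bullet_X\oplus d\log w_0\wedge\Omega^\bullet_X\big).$$
The Cousin resolution of a vector bundle is flasque, and it is functorial for maps of abelian sheaves \cite[Chapter IV]{har}. So it suffices to prove that the complex $H^r_x(\cK_\bullet)$ is acyclic for every point $x\in N$, where $r$ is the codimension of $x$.

Let $I$ be the maximal ideal at $x$ and $K$ the residue field. Put $\mathsf T=T_X\otimes K$, and let $\mathsf T'\subset\mathsf T$ be the image of $\pi^\sharp$. It is the annihilator of $\fg_x$. Take an element of $\fg_x$ as in the definition, let $\kappa>0$ be the trace of its adjoint action, and lift it to a $1$-form $\lambda$ on $X$ near $x$.

The vector field $\xi=\pi^\sharp\lambda$ vanishes modulo $I$. So $A(u)=[u,\xi]$ is a $K$-linear endomorphism of $\mathsf T$ which factors through $\mathsf T\to(I/I^2)^*$. It preserves $\mathsf T'$, since $A(\pi^\sharp\beta)=-\pi^\sharp[\lambda,\beta]$. Adding $f\beta$ to $\lambda$, with $f\in I$, adds the map $u\mapsto u(f)\pi^\sharp\beta$ to $A$. In this way we can add any linear map $(I/I^2)^*\to\mathsf T'$. We may therefore assume that $A$ vanishes on $\mathsf T'$.

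Now both $D_\lambda$ and $\cL_\xi=A^t$ map $\mathsf T^*$ into $\fg_x$. By (\ref{dif}), both act on $\fg_x$ as $\ad\lambda$. So both have nonnegative eigenvalues on $\mathsf T^*$, with sum $\kappa$. This has two consequences.
\begin{itemize}
\item The trace of $\cL_\xi-D_\lambda$ on $\mathsf T^*$ is $-2\,\partial\lambda$ by (\ref{dif}). Hence $\partial\lambda\in I$.
\item The image of $\cL_\xi$ lies in $I/I^2\subset\mathsf T^*$. Hence the eigenvalues of $\xi$ on $I/I^2$ are nonnegative, with sum $\kappa$.
\end{itemize}

Pull $\lambda$ back to the cone, and let $L_\lambda$ act on $\cK_\bullet$. We have $D_\lambda w_0=\nu w_0$ for a function $\nu$ on $X$, and $D_\lambda(d\log w_0)$ is a $1$-form on $X$. So the eigenvalues of $L_\lambda$ on $\cK_p\otimes K$ have the form $m\nu+j$ with $0\le j\le\kappa$. By unimodularity, $L_\lambda\vol=0$. The same calculation in weight $n$ and degree $n$ therefore gives $n\nu+\kappa=0$ in $K$.

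Filter $H^r_x(\cK_p)$ by the annihilators of the powers of $I$. This filtration is exhaustive and stable under $L_\lambda$, and its graded pieces are
$$\Hom_K\Big(\mathrm{Sym}^l(I/I^2)\otimes{\textstyle\bigwedge^r}(I/I^2),\ \cK_p\otimes K\Big),\qquad l\ge0.$$
On each of them $L_\lambda$ is $K$-linear, and its eigenvalues are rational numbers not exceeding
$$-\kappa+\Big(-\frac{m\kappa}n+\kappa\Big)=-\frac{m\kappa}n<0.$$
So $L_\lambda$ is invertible on $H^r_x(\cK_\bullet)$. It is null-homotopic by (\ref{hom}), so the complex is acyclic.
\end{proof}

\subsection{Twisted Hochschild homology}
Let $g$ be an automorphism of an algebra $B$. We denote by $CH_\bullet(B,g)$ the Hochschild complex $B^{\otimes(\bullet+1)}$ whose last face is $g(a_p)a_0\otimes a_1\otimes\dots\otimes a_{p-1}$, and by $HH_\bullet(B,g)$ its homology. For formal deformations, tensor products are $\hbar$-adically completed, weight by weight in the graded case.

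Let $\mathcal C$ be a complex of topologically free $\CC[[\hbar]]$-modules. Put $\mathsf E^1=H(\mathcal C/\hbar)$, and let $\mathsf E^2$ be the homology of $\mathsf E^1$ for the Bockstein differential. We use two standard facts. First, by the perturbation lemma,
\begin{equation}\label{bound}
\dim_{\CC((\hbar))}H_i(\mathcal C[\hbar^{-1}])\le\dim\mathsf E^2_i.
\end{equation}
Second, a map which is bijective on $\mathsf E^2$ becomes a quasi-isomorphism when $\hbar$ is inverted \cite[Theorem 5.5.11]{wei}.

Let $g$ be a Poisson automorphism of finite order of a smooth affine variety $Y$. The fixed locus $Y^g$ carries the bracket $\pi^g$ given by $\{a,b\}^g=\{\tilde a,\tilde b\}|_{Y^g}$, where $\tilde a,\tilde b$ are $g$-invariant extensions. The next lemma is the twisted form of Brylinski's calculation \cite{bry}; see also \cite{de}.

\begin{lem}\label{bock}
Let $B_\hbar$ be a $g$-equivariant quantization of $Y$. For the complex $CH_\bullet(B_\hbar,g)$ we have $\mathsf E^1=\Omega^\bullet(Y^g)$ and $\mathsf E^2=H_\bullet(Y^g,\pi^g)$.
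\end{lem}
\begin{proof}
The first assertion is the twisted Hochschild--Kostant--Rosenberg theorem. The form $a_0da_1\wedge\dots\wedge da_p$ is represented by the antisymmetrization of $\tilde a_0\otimes\dots\otimes\tilde a_p$ in the last $p$ factors, where the $\tilde a_j\in B_\hbar$ are invariant lifts. On invariant elements, antisymmetrization carries the Chevalley--Eilenberg differential of the commutator to the Hochschild differential \cite[\S1.3]{lod}. Dividing by $\hbar$ and restricting to $Y^g$, we obtain the Poisson boundary operator of $\pi^g$.
\end{proof}

\begin{theo}[{\cite[Proposition 4]{de}}]\label{DE}
Let a finite group $G$ act on a smooth affine symplectic variety $Y$, and let $B_\hbar$ be an equivariant quantization. Then
$$\bigoplus_{g\in G}HH_i(B_\hbar,g)[\hbar^{-1}]\simeq\bigoplus_{g\in G}\ \bigoplus_{Y'\in\pi_0(Y^g)}H^{\dim Y'-i}\big(Y',\CC((\hbar))\big).$$
\end{theo}

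This is stated in \cite{de} for invariant star products. On a smooth affine variety, every equivariant formal deformation is equivalent to such a product, by the Hochschild--Kostant--Rosenberg theorem. By Lemma \ref{bock}, the right side is the sum of the terms $\mathsf E^2_i$. So (\ref{bound}) is an equality for each $CH_\bullet(B_\hbar,g)$, and for each of its direct summands.

\subsection{Zhang twists}
We let $\chi\in\mu_n$ act on a graded algebra by $a\mapsto\chi^{|a|}a$.

\begin{lem}\label{zhang}
Let $\sigma$ be a graded automorphism of $B$ with $\sigma^n=1$. For every weight $m$,
$$\bigoplus_{\chi\in\mu_n}CH_\bullet(B^\sigma,\chi)_m\simeq\bigoplus_{\chi\in\mu_n}CH_\bullet(B,\chi\sigma^{-m})_m.$$
\end{lem}
\begin{proof}
Put $\psi(a_0\otimes\dots\otimes a_p)=a'_0\otimes\dots\otimes a'_p$, where $a'_j=\sigma^{|a_0|+\dots+|a_{j-1}|}(a_j)$. This bijection commutes with all the faces except the last. As $a'_p=\sigma^{m-|a_p|}(a_p)$, it sends the last face for $(B^\sigma,\chi)$ to
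$$(\chi\,\Delta)^{|a_p|}\big(\sigma^{-m}(a'_p)\,a'_0\otimes a'_1\otimes\dots\otimes a'_{p-1}\big),$$
where $\Delta$ is the diagonal action of $\sigma$. So $\psi$ identifies the subcomplexes $\{\Delta=\zeta\}$ of $CH_\bullet(B^\sigma,\chi)_m$ and of $CH_\bullet(B,\chi\zeta\sigma^{-m})_m$. Sum over $\chi,\zeta\in\mu_n$.
\end{proof}

\section{Poisson homology and vector bundles on the elliptic curve}
From now on $(\cA,\pi)=q_{n,k}(\cE)$. We identify $\cE$ with $\CC/\frac1n(\ZZ+\ZZ\tau)$ and denote its origin by $o$. Let $\cW$ be the vector bundle whose sections are the $W$-valued functions with
$$f(z+\tfrac1n)=Sf(z),\qquad f(z+\tfrac\tau n)=\ee(kz)\,Tf(z).$$
These conditions are compatible, since $ST=\ee(k/n)TS$. The bundle $\cW$ has rank $n$ and degree $-k$. An endomorphism of $\cW$ is a holomorphic elliptic function, hence a constant matrix commuting with $\Gamma$. So $\cW$ is simple, and therefore stable. By Proposition \ref{rmat}, $\Phi_\alpha$ is the unique traceless section of $\mathcal End(\cW)(o)$ with residue $\alpha$.

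For $x=[v]\in X$, let $\cW_x\subset\cW$ be the sheaf of sections $f$ with $v(f(o))=0$. It is a vector bundle of rank $n$ and degree $-(k+1)$. Let $N\subset X$ be the closed set where $\cW_x$ is not semistable.

Choose $w_0$ with $v(w_0)=1$. For $w\in\ker v$, we identify the covector $d(w/w_0)\in T^*_xX$ with the traceless matrix $w\otimes v$. These definitions, and the next proposition, make sense over the residue field of any point of $X$.

\begin{prop}\label{iso}
The map $\alpha\mapsto-\Phi_\alpha$ is an isomorphism from $\fg_x$ onto the Lie algebra of traceless endomorphisms of $\cW_x$. Every point of $N$ is contracting, and $N\ne X$.
\end{prop}
\begin{proof}
Put $H=\ker v$. By Proposition \ref{rmat}(3), $\pi^\sharp\alpha$ is the tangent vector $-v\circ\rho(\alpha)$ modulo $v$. So $\alpha\in\fg_x$ if and only if $\rho(\alpha)H\subset H$. This says exactly that $\Phi_\alpha$ preserves the lattice $H+zW[[z]]$. Conversely, a traceless endomorphism of $\cW_x$ has at most a simple pole on $\cW$, and its residue $\alpha$ satisfies $\alpha W\subset H$ and $\alpha H=0$. Hence our map is a linear bijection.

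Let $\alpha=w\otimes v$ and $\alpha'=w'\otimes v$ lie in $\fg_x$. Put $a=\rho(\alpha)$ and $a'=\rho(\alpha')$, so that $v\circ a=\chi v$ and $v\circ a'=\chi'v$ for scalars $\chi,\chi'$. We have
$$\{w/w_0,w'/w_0\}=w_0^{-2}\{w,w'\}-w_0^{-3}w'\{w,w_0\}-w_0^{-3}w\{w_0,w'\}.$$
By Proposition \ref{rmat}, the derivative of this function at $v$, in a direction $u$ with $u(w_0)=0$, is $u(a'w-aw'+\chi w'-\chi'w)$. On the other hand, the residue of $[\Phi_\alpha,\Phi_{\alpha'}]$ is
$$[\alpha,a']+[a,\alpha']=-(a'w-aw'+\chi w'-\chi'w)\otimes v.$$
So the map preserves brackets.

Let $x\in N$. Let $\mathcal G$ be the maximal destabilizing subbundle of $\cW_x$, and $\mathcal G'$ the quotient. Then $\Hom(\mathcal G,\mathcal G')=0$. By Serre duality $\cW_x=\mathcal G\oplus\mathcal G'$, and by Riemann--Roch $\Hom(\mathcal G',\mathcal G)\ne0$. The traceless part of the projection onto $\mathcal G$ thus has adjoint eigenvalues $0$ and $1$, and $1$ occurs. So $x$ is contracting.

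Finally, if $N=X$, Theorem \ref{loc} would give $H_0(\cA,\pi)_1=0$. But this space is $W$.
\end{proof}

We now recall the classification of semistable bundles \cite{ati}, \cite[Chapter 14]{polb}. The stable bundles of rank $s$ and degree $-(k+1)/c$ form a universal family $\cF_p$ over a curve $\cE'\simeq\cE$. The complex $R\Hom(\cF_\bullet,\cF_p)$ on $\cE'$ is a shifted skyscraper of length one at $p$. If $x\notin N$, then $\cW_x$ is an iterated extension of $c$ such bundles $\cF_{p_1},\dots,\cF_{p_c}$. If $x\in N$, then $\Hom(\cF_p,\cW_x)\ne0$ for all $p$.

The slope of $\cW$ exceeds that of $\cF_p$, so $\Ext^1(\cF_p,\cW)=0$ and $\dim\Hom(\cF_p,\cW)=s$. Hence $R\Hom(\cF_p,\cW_x)$ is computed by the map
\begin{equation}\label{ev}
\Hom(\cF_p,\cW)\longrightarrow(\cF_p|_o)^*,\qquad f\longmapsto v\circ f(o).
\end{equation}
This is a map between two bundles of rank $s$ on $\cE'$, and it is linear in $v$. Its determinant is a homogeneous polynomial map of degree $s$,
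$$\mathbf C=(C_1,\dots,C_c):V\longrightarrow H^0(\cE',\Theta)\simeq\CC^c,$$
where $\Theta$ is a line bundle. For $x\notin N$ the divisor of $\mathbf C(v)$ is $p_1+\dots+p_c$, which shows that $\deg\Theta=c$. The zero set of $\mathbf C$ is $\widehat N$.

\begin{prop}
The polynomials $C_1,\dots,C_c$ are Casimir functions.
\end{prop}
\begin{proof}
Let $\alpha$ be a $1$-form on an open subset $O$ of the chart $w_0\ne0$, and let $\epsilon^2=0$. A section $f=h+zw+O(z^2)$ of $\cW_x$ satisfies $v\big((\Phi_\alpha f)(o)\big)=v(\rho(\alpha)h)$. So $1+\epsilon\Phi_\alpha$ is an isomorphism from $\cW_x[\epsilon]$ to $\cW_{x+\epsilon\pi^\sharp\alpha}$, in families over $O$.

By (\ref{ev}), $\mathbf C/w_0^s$ generates the Fitting ideal of $\Ext^1(\cF_p,\cW_x)$ on $O\times\cE'$. This ideal is therefore preserved by $\pi^\sharp\alpha$. Since $\cE'$ is proper, we obtain
$$(\pi^\sharp\alpha)(C_j/w_0^s)=u\,C_j/w_0^s,$$
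with $u\in\cO(O)$ independent of $j$.

Let $C\ne0$ be in the span of the $C_j$. It follows that $f\mapsto\{C,f\}/C$, for $f$ of weight zero, is a regular vector field on $X$ which does not depend on $C$. Each $\gamma\in\Gamma$ commutes with $S$ and $T$ up to scalars, so $\cW_{\gamma x}\simeq\cW_x\otimes\mathcal M_\gamma$ for a line bundle $\mathcal M_\gamma$ of degree zero. Tensoring with $\mathcal M_\gamma$ permutes the $\cF_p$, so $\Gamma$ preserves the span of the $C_j$. Our vector field is thus a $\Gamma$-invariant element of $\mathfrak{sl}(V)$, and it vanishes.

Hence $\{C,\cdot\}=a\varepsilon$ for a rational function $a$. The equation $\{C,C\}=0$ gives $a=0$.
\end{proof}

Let $M=(\Omega^\bullet(\cA),\partial)$. It is a complex of modules over the Casimirs. By Theorem \ref{loc} and Proposition \ref{iso}, the total complex of
\begin{equation}\label{cech}
M\longrightarrow\bigoplus_jM[C_j^{-1}]\longrightarrow\dots\longrightarrow M[(C_1\cdots C_c)^{-1}]
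\end{equation}
is acyclic in positive weights.

\begin{theo}\label{general}
Let $1\le k\le n-2$ with $\gcd(n,k)=1$, and let $\cE$ be any elliptic curve.
\begin{enumerate}
\item The $C_j$ are algebraically independent, and $\cZ=\CC[C_1,\dots,C_c]$ is the algebra of all Casimir functions.
\item As a complex of graded $\cZ$-modules, $M$ is quasi-isomorphic to a complex
$$0\to R_n\to\dots\to R_0\to0,$$
where $R_i$ is free of finite rank with generators of weight between $i$ and $n$. In particular all the modules $H_i(\cA,\pi)$ and $H^i(\cA,\pi)$ are finitely generated. The Poincar\'e series of $H_i(\cA,\pi)$ is a polynomial divided by $(1-t^s)^c$.
\item For general $b\in\CC^c$, the fibre $F_b=\mathbf C^{-1}(b)$ is symplectic, with symplectic form $\omega_b$. The rank of $H_i(\cA,\pi)$ over $\cZ$ is the dimension of $H^{n-i}$ of the differential graded algebra
$$\Omega^\bullet(F_b)\otimes{\textstyle\bigwedge}(Y_1,\dots,Y_c),\qquad\deg Y_j=1,\qquad dY_j=\omega_j,$$
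where $\omega_j$ is a closed $2$-form representing $\partial[\omega_b]/\partial b_j$.
\end{enumerate}
\end{theo}
\begin{proof}
Let a polynomial ring $\cZ'$ in $c$ variables of weight $s$ act on $M$ through the $C_j$. The weights of $M$ are nonnegative, so $M$ has a minimal free resolution $R_\bullet$ over $\cZ'$. The generators of $R_i$ form a basis of $H_i(\mathrm{Kos}\otimes M)$. Here $\mathrm{Kos}$ is the Koszul complex of the $C_j$, an exterior algebra on $c$ elements of degree $1$ and weight $s$.

The Koszul complex of a module on which some $C_j$ is invertible is acyclic. So $\mathrm{Kos}\otimes M$ is quasi-isomorphic to the tensor product of $\mathrm{Kos}$ with the total complex of (\ref{cech}). Consequently it is acyclic in weights greater than $cs=n$. In homological degree $i$ its weights are at least $i$, and each weight space has finite dimension. This proves (2) over $\cZ'$.

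If the $C_j$ were algebraically dependent, Noether normalization would give $c'<c$ linear combinations of them with the same zero set. The same argument would give a resolution with generators of weight at most $c's<n$, hence with $R_n=0$. This is impossible, since $\vol$ is a nonzero class in $H_n(M)$. So $\cZ'=\cZ$.

Since $s\ge2$, the part of $\mathrm{Kos}\otimes M$ of degree $n$ and weight $n$ is $\CC\,\vol$. So $R_n$ has rank one and $R_{n+1}=0$, which gives $H_n(M)=\cZ\,\vol$. By (\ref{dual}), this proves (1).

By (1), $\mathbf C$ is dominant. Let $b$ be a regular value whose divisor on $\cE'$ is reduced. For $v\in F_b$, the bundle $\cW_x$ is a sum of $c$ distinct stable bundles of equal slope. So $\dim\fg_x=c-1$, and $\pi$ has rank at least $n-c$ at $v$. As the $C_j$ are Casimirs, $F_b$ is symplectic.

For general $b$, the rank of $H_i(M)$ is the dimension of $H_i(R_\bullet\otimes_{\cZ}\CC_b)$. The $C_j-b_j$ form a regular sequence, so this is $H_i(\Omega^\bullet_V|_{F_b})$. By unimodularity it is $H^{n-i}$ of the Poisson cohomology complex $\bigwedge^\bullet T_V|_{F_b}$. Choose vector fields $Y_j$ near $F_b$ with $Y_j(C_l)=\delta_{jl}$. Then
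$${\textstyle\bigwedge}^\bullet T_V|_{F_b}=\Omega^\bullet(F_b)\otimes{\textstyle\bigwedge}(Y_1,\dots,Y_c).$$
The differential of $Y_j$ is $\pm\cL_{Y_j}\pi$. This bivector is tangent to $F_b$, and up to sign it corresponds to the derivative of $\omega_b$ along $Y_j$. This proves (3).
\end{proof}

\begin{rem}\normalfont
For $q_{4,1}$, the fibre $F_b$ has Betti numbers $1,0,7$. With the classes $[\omega_j]$ spanning a line, (3) gives the ranks $7,13,6,1,1$ found in \cite{tp1}.
\end{rem}

\medskip
\emph{For the rest of the paper we assume that $c=1$.} Then $n$ is odd, and $C=C_1$ has degree $n$. A semistable $\cW_x$ is stable. So, by Proposition \ref{iso},
$$U_{n,k}=X\setminus N=\{C\ne0\}$$
is exactly the locus where $\pi$ is symplectic.

The coefficient of the top polyvector $\varepsilon\wedge\pi^{(n-1)/2}$ is a nonzero polynomial of degree $n$. It is a Casimir, because Hamiltonian fields preserve both this polyvector and $\vol$. We normalize $C$ to be this coefficient. Then $C$ depends holomorphically on $\tau$, and it is $\Gamma$-invariant, since $\Gamma\subset SL(W)$ for odd $n$.

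Let $F=\{C=1\}\subset V$ be the Milnor fibre. It is a $\mu_n$-covering of $U_{n,k}$. We write $H^j(F)_{[m]}$ for the part of $H^j(F,\CC)$ on which $\zeta\in\mu_n$ acts by $\zeta^m$.

\begin{theo}\label{milnor}
Assume $c=1$, and let $m>0$. The map $M_m\to M[C^{-1}]_m$ is a quasi-isomorphism, and
$$H_i(\cA,\pi)_m\simeq H^{n-1-i}(F)_{[m]}\oplus H^{n-i}(F)_{[m]}.$$
The part of positive weight of $H_i(\cA,\pi)$ is a free $\CC[C]$-module with generators of weights $1,\dots,n$. The dimensions of the spaces $H^j(F)_{[m]}$, and in particular the Betti numbers of $U_{n,k}$, do not depend on $\cE$.
\end{theo}
\begin{proof}
The first assertion is the acyclicity of (\ref{cech}). It shows that multiplication by $C$ is bijective on homology from weight $m$ to weight $m+n$, which gives the freeness.

The map $F\times\CC^*\to\{C\ne0\}$, $(v,y)\mapsto yv$, is a $\mu_n$-covering. The function $y^n=C$ is a Casimir, and $\pi$ is invariant under scaling. So the covering carries the product of the symplectic bracket of $F$ and the zero bracket of $\CC^*$. Hence
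\begin{equation}\label{prod}
M[C^{-1}]_m=\big(\Omega^\bullet(F),\partial\big)_{[m]}\otimes\big(\CC y^m\oplus\CC y^{m-1}dy\big).
\end{equation}
The formula follows from Brylinski's isomorphism and Grothendieck's comparison theorem.

Now replace $\tau$ by $\tau+u$, and work over $B=\CC[u]/(u^l)$. The map $M_m\to M[C^{-1}]_m$ is a map of bounded complexes of free $B$-modules. It is a quasi-isomorphism modulo $u$, and so it is a quasi-isomorphism. By (\ref{prod}), its target is built from the relative de Rham complex of an infinitesimal deformation of the smooth affine $\mu_n$-variety $F$. Such a deformation is trivial, so the homology is free over $B$, for every $l$. It follows that the differentials of the finite complex $M_m$ have locally constant rank as functions of $\tau$. The last assertion follows by induction on $i$.
\end{proof}

We extend the notation to $n=1$, with $\cA=\CC[x_0]$, the zero bracket, $C=x_0$ and $U_{1,k}$ a point. Theorem \ref{milnor} is then obvious. It thus applies to $q_{e,k}$ for every divisor $e$ of $n$, with $k$ read modulo $e$.

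\section{Hochschild homology and Poincar\'e series}
We first lift the Casimir, and then describe the fixed subspaces of the diagonal elements of $\Gamma$.

\begin{lem}\label{central}
The Casimir $C$ lifts to a central $\Gamma$-invariant element $\widehat C\in\cA_\hbar$ of weight $n$.
\end{lem}
\begin{proof}
Let $\widehat C$ be an invariant lift with $[\widehat C,\cA_\hbar]\subset\hbar^l\cA_\hbar$. Any invariant lift has this property for $l=2$. The derivation $\hbar^{-l}[\widehat C,\cdot]$ reduces to a $\Gamma$-invariant Poisson vector field $Y$ of weight $n$, with $Y(C)=0$.

By (\ref{dual}) and Theorem \ref{milnor}, multiplication by $C$ maps $H^1(\cA,\pi)_0$ onto $H^1(\cA,\pi)_n$. The only invariant linear vector fields are the multiples of $\varepsilon$. Averaging over $\Gamma$, we find $Y=aC\varepsilon+\{f,\cdot\}$, with $a\in\CC$ and $f$ invariant. The equation $Y(C)=0$ gives $a=0$.

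If $\hat f$ is an invariant lift of $f$, then $\widehat C-\hbar^{l-1}\hat f$ is central modulo $\hbar^{l+1}$. This process converges.
\end{proof}

\begin{lem}\label{fixed}
Let $g\in\Gamma$ be diagonal in the basis $x_a$, of order $\ell=n/e$ modulo scalars, and suppose that $V^g\ne0$. Then $(V^g,\ell^{-1}\pi^g)$ is the Poisson space of $q_{e,k}\big(\CC/(\ZZ+\ZZ\ell\tau)\big)$. The restriction of $C$ to $V^g$ has the same zero set as the Casimir of $q_{e,k}$.
\end{lem}
\begin{proof}
The coordinates on $V^g$ are the $x_a$ with $a$ in a coset of $\ell\ZZ/n\ZZ$. Their bracket is obtained from (\ref{bra}) by keeping the terms with $\ell\mid r$. Write $\theta^{(n)}$ and $\theta^{(e)}$ for the theta functions of orders $n$ and $e$. The defining series gives
$$\theta^{(n)}_{\ell a}(z\,|\,\tau)=\theta^{(e)}_a(\ell z\,|\,\ell\tau).$$
Each coefficient in (\ref{bra}) involves one derivative, so the first assertion follows.

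Let $x\in\mathbb P(V^g)$. Since $\pi$ is $g$-invariant, the isotropy algebra of $\mathbb P(V^g)$ at $x$ is $\fg_x^g$. If $C(x)\ne0$, it is zero. If $C(x)=0$, then $x$ is contracting, so $\tr\circ\ad$ is a nonzero $g$-invariant linear form on $\fg_x$, and $\fg_x^g\ne0$. Thus $\{C\ne0\}\cap\mathbb P(V^g)$ is the symplectic locus $U_{e,k}$.
\end{proof}

For $g\in\Gamma$, the terms of $CH_\bullet(Q(\eta),g)_m$ are holomorphic vector bundles of finite rank outside a discrete subset of $\CC$. So $\dim HH_i(Q(\eta),g)_m$ takes a constant value $h_i(g,m)$ outside a discrete set. This value is the dimension of $HH_i(\cA_\hbar,g)_m[\hbar^{-1}]$ over $\CC((\hbar))$.

\begin{prop}\label{degen}
For every diagonal $g\in\Gamma$ and every $m>0$,
$$h_i(g,m)=\dim H_i(V^g,\pi^g)_m.$$
\end{prop}
\begin{proof}
If $V^g=0$, both sides vanish, by Lemma \ref{bock} and (\ref{bound}). Suppose that $V^g\ne0$.

Let $\cO_\hbar$ be the $\hbar$-adic completion of $\cA_\hbar/(\widehat C-1)$. Since $C-1$ is not a zero divisor, $\cO_\hbar$ is a $\Gamma$-equivariant quantization of $F$. Consider the homomorphism
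$$\cA_\hbar\longrightarrow\cO_\hbar[y^{\pm1}],\qquad a\longmapsto\bar a\,y^{|a|}.$$
It commutes with $g$, which we let act trivially on $y$. Its image is invariant under $\mu_n$, where $\zeta\in\mu_n$ acts on $\cO_\hbar$ through $\Gamma$ and sends $y$ to $\zeta^{-1}y$. Give $y$ weight $1$. We obtain a map of complexes
$$CH_\bullet(\cA_\hbar,g)_m\longrightarrow\mathcal C:=CH_\bullet(\cO_\hbar[y^{\pm1}],g)_m^{\mu_n}.$$
By Lemma \ref{bock}, on $\mathsf E^1$ this is the localization map
$$\Omega^\bullet(V^g)_m\longrightarrow\Omega^\bullet(F^g\times\CC^*)^{\mu_n}_m=\Omega^\bullet(V^g)[C^{-1}]_m,$$
with the Poisson differentials of $\pi^g$. By Lemma \ref{fixed}, and Theorem \ref{milnor} for $q_{e,k}$, it is bijective on $\mathsf E^2$. Hence $h_i(g,m)=\dim H_i(\mathcal C[\hbar^{-1}])$.

The shuffle product with the cycles $y^m$ and $y^{m-1}\otimes y$ gives a chain map
$$CH_\bullet(\cO_\hbar,g)_{[m]}\oplus CH_{\bullet-1}(\cO_\hbar,g)_{[m]}\longrightarrow\mathcal C,$$
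where $[m]$ again denotes the $\mu_n$-isotypic part. It is a quasi-isomorphism modulo $\hbar$ by the K\"unneth theorem, and so it is a quasi-isomorphism by completeness. By Theorem \ref{DE}, (\ref{bound}) is an equality for its source, and therefore for $\mathcal C$. Thus
$$h_i(g,m)=\dim\mathsf E^2_i(\mathcal C)=\dim H_i(V^g,\pi^g)_m.\qedhere$$
\end{proof}

We can now give the Poincar\'e series. Put $\beta_i(e)=b_{e-1-i}(U_{e,k})$. This number vanishes unless $0\le i\le e-1$, and it does not depend on the elliptic curve.

\begin{theo}\label{main}
Assume $\gcd(n,k)=\gcd(n,k+1)=1$, and let $\cE$ be any elliptic curve. For all $\eta$ outside a countable set and all $i$, the graded spaces $HH_i(Q_{n,k}(\cE,\eta))$ and $H_i(q_{n,k}(\cE))$ have the same Poincar\'e series, namely
$$\delta_{i,0}+\frac1{1-t^n}\sum_{m=1}^n\frac n{e_m}\big(\beta_i(e_m)+\beta_{i-1}(e_m)\big)\,t^m,\qquad e_m=\gcd(m,n).$$
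Moreover, for every $m>0$,
$$\dim HC_i(Q_{n,k}(\cE,\eta))_m=\dim H^{n-1-i}(F)_{[m]}=\frac n{e_m}\,\beta_i(e_m).$$
\end{theo}
\begin{proof}
In weight zero, both homologies are $\CC$ in degree $0$. Let $m>0$, $e=e_m$ and $\ell=n/e$. Proposition \ref{degen} for $g=1$ gives
$$h_i(1,m)=\dim H_i(\cA,\pi)_m.$$
Choose $\eta$ such that all the generic dimensions are attained both at $\eta$ and at $\eta+\frac1n$. Then (\ref{twist}) and Lemma \ref{zhang} give
$$\sum_{\chi\in\mu_n}h_i(\chi,m)=\sum_{\chi\in\mu_n}h_i(\chi\sigma^{-m},m).$$

We evaluate both sides with Proposition \ref{degen}. A scalar $\chi\ne1$ fixes only the origin, so the left side is $h_i(1,m)$. Since $k+1$ is prime to $n$, the operator $\sigma^{-m}$ has exactly $\ell$ distinct eigenvalues, the $\ell$-th roots of unity. So exactly $\ell$ of the elements $\chi\sigma^{-m}$ have a nonzero fixed space. By Lemma \ref{fixed}, each of them contributes $\dim H_i(q_{e,k})_m$, for an isogenous curve.

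Now $e$ divides $m$. By Theorem \ref{milnor} for $q_{e,k}$, this dimension is $\beta_i(e)+\beta_{i-1}(e)$. Hence
$$h_i(1,m)=\dim H_i(\cA,\pi)_m=\ell\,\big(\beta_i(e)+\beta_{i-1}(e)\big).$$
This is periodic in $m$, which gives the Poincar\'e series.

In positive weight, Connes' sequence breaks into short exact sequences $0\to HC_{i-1}\to HH_i\to HC_i\to0$ \cite[\S4.1]{lod}. The last assertion follows by induction on $i$, from these sequences and from Theorem \ref{milnor}.
\end{proof}

\begin{rem}\normalfont
If $m$ is prime to $n$, the homology has dimensions $n,n$ in degrees $0,1$ and vanishes in all other degrees, whatever the value of $k$.

The variety $U_{3,1}$ is the complement of a smooth plane cubic, with Betti numbers $1,0,2$. So if $\gcd(m,n)=3$, the dimensions in degrees $0,1,2,3$ are $\frac{2n}3,\frac{2n}3,\frac n3,\frac n3$. For $n=3$ we recover the series of \cite{vdb}; for instance $H_0$ has the series $(1+t)^3/(1-t^3)$.

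For a prime $n\ge3$ and any $1\le k\le n-2$, the series is
$$\delta_{i,0}+\frac{(\delta_{i,0}+\delta_{i,1})\,n\,(t+\dots+t^{n-1})+\big(b_{n-1-i}(U_{n,k})+b_{n-i}(U_{n,k})\big)\,t^n}{1-t^n}.$$
\end{rem}

\begin{rem}\normalfont
The Poisson cohomology follows from (\ref{dual}), and the Hochschild cohomology is obtained in the same way. Outside a countable set of $\eta$, the algebra $Q(\eta)$ is Koszul and Artin--Schelter regular of dimension $n$ \cite{cks2}. So Van den Bergh's duality \cite{vdb2} holds, twisted by the Nakayama automorphism. Theorem \ref{main} gives $HH_n(Q(\eta))_n\ne0$, which forces this automorphism to be trivial. Hence
$$HH^i(Q(\eta))_m\simeq HH_{n-i}(Q(\eta))_{m+n}.$$
\end{rem}

\begin{thebibliography}{99}
\bibitem{ati} M. F. Atiyah, Vector bundles over an elliptic curve, Proc. London Math. Soc. 7 (1957).
\bibitem{bry} J.-L. Brylinski, A differential complex for Poisson manifolds, J. Differential Geom. 28 (1988).
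\bibitem{cnm} F. Castro-Jim\'enez, L. Narv\'aez-Macarro, D. Mond, Cohomology of the complement of a free divisor, Trans. Amer. Math. Soc. 348 (1996).
\bibitem{cks1} A. Chirvasitu, R. Kanda, S. P. Smith, Feigin and Odesskii's elliptic algebras, arXiv:1812.09550.
\bibitem{cks2} A. Chirvasitu, R. Kanda, S. P. Smith, Elliptic R-matrices and Feigin and Odesskii's elliptic algebras, arXiv:2006.12283.
\bibitem{de} V. Dolgushev, P. Etingof, Hochschild cohomology of quantized symplectic orbifolds and the Chen--Ruan cohomology, Int. Math. Res. Not. (2005), arXiv:math/0410562.
\bibitem{fo} B. Feigin, A. Odesskii, Sklyanin's elliptic algebras, Funct. Anal. Appl. 23 (1989).
\bibitem{fo2} B. Feigin, A. Odesskii, Vector bundles on elliptic curve and Sklyanin algebras, arXiv:q-alg/9509021.
\bibitem{gm} L. Gorodetsky, N. Markarian, On conormal Lie algebras of Feigin--Odesskii Poisson structures, arXiv:2403.02805.
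\bibitem{har} R. Hartshorne, Residues and Duality, Lecture Notes in Math. 20, Springer, 1966.
\bibitem{hp} Z. Hua, A. Polishchuk, Shifted Poisson geometry and meromorphic matrix algebras over an elliptic curve, arXiv:1712.01659.
\bibitem{lod} J.-L. Loday, Cyclic Homology, Springer, 1992.
\bibitem{ode} A. Odesskii, Elliptic algebras, Russian Math. Surveys 57 (2002), arXiv:math/0303021.
\bibitem{pic} A. Pichereau, Poisson (co)homology and isolated singularities, J. Algebra 299 (2006).
\bibitem{pol} A. Polishchuk, Poisson structures and birational morphisms associated with bundles on elliptic curves, Int. Math. Res. Not. (1998).
\bibitem{polb} A. Polishchuk, Abelian Varieties, Theta Functions and the Fourier Transform, Cambridge Univ. Press, 2003.
\bibitem{ps} B. Pym, T. Schedler, Holonomic Poisson manifolds and deformations of elliptic algebras, arXiv:1707.06035.
\bibitem{tp1} S. R. Tagne Pelap, Poisson (co)homology of polynomial Poisson algebras in dimension four: Sklyanin's case, arXiv:0803.1635.
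\bibitem{tp2} S. R. Tagne Pelap, On the Hochschild homology of elliptic Sklyanin algebras, arXiv:0805.2852.
\bibitem{tel} C. Teleman, The quantization conjecture revisited, Ann. of Math. 152 (2000).
\bibitem{vdb} M. Van den Bergh, Noncommutative homology of some three-dimensional quantum spaces, K-Theory 8 (1994).
\bibitem{vdb2} M. Van den Bergh, A relation between Hochschild homology and cohomology for Gorenstein rings, Proc. Amer. Math. Soc. 126 (1998); erratum, 130 (2002).
\bibitem{wei} C. Weibel, An Introduction to Homological Algebra, Cambridge Univ. Press, 1994.
\bibitem{xu} P. Xu, Gerstenhaber algebras and BV-algebras in Poisson geometry, Comm. Math. Phys. 200 (1999).
\end{thebibliography}
\end{document}
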